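\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\textbf{The Dimension of Optimal Local Approximation Spaces for General Linear Systems with Rough Coefficients, with Application to Thin Shells}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many local shape functions are needed to approximate the solutions of $B^*(D)(A(x)B(D)u)+L(D)u=0$ when the material tensor $A$ is only bounded, measurable and coercive. The operators $B$ and $L$ have constant coefficients and any order, $L$ is accretive, and the system is determined. It need not be elliptic. Let $N(\tau)$ count the plane waves of the homogeneous medium that fit on the faces of an interior subdomain and lose at most a factor $e^{-\tau}$ across the oversampling layer. We prove that $CN(\tau)$ functions give an error of order $e^{-c\tau}$ for every $A$, and that no smaller count suffices for the class. The constants do not depend on the coefficients of $B$ and $L$, so the result is uniform in every singular perturbation. At a fixed accuracy and for a thin oversampling layer, the lower bound holds for each individual $A$. As a consequence, optimal local spaces converge on all pairs of subdomains exactly when an associated polynomial is hypoelliptic. For a shallow composite shell of thickness $t$ the worst case error with $n$ functions has logarithm of order $-n$, $-\min(n,t^{1/2}n^2)$ or $-\min(n,tn^3)$, according as the shell is elliptic, parabolic or hyperbolic. For periodic problems the local spaces give a Galerkin method with the same uniform accuracy.
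\end{abstract}

\section{Introduction}

Wing skins, spars and rotor blades are heterogeneous on many length scales. They are also thin and curved. Their models therefore combine a rough material tensor with a differential operator that degenerates as a parameter tends to zero. The same combination occurs in nearly incompressible composites and in fast transport through heterogeneous media.

Babu\v{s}ka and Lipton \cite{BL} showed how to deal with the rough tensor. They restrict the solutions on a domain $\omega^*$ to a smaller domain $\omega$, and use the leading singular vectors of this restriction as shape functions in the generalized finite element method (GFEM). The error with $n$ functions is a Kolmogorov $n$-width $d_n$, and for scalar diffusion they proved that it decays almost exponentially. The size of the global problem is decided by the $n$ at which $d_n$ reaches the tolerance. One would like to read this number off from the equation.

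In this article we do so for a general class of linear systems. We count the plane waves of the \emph{homogeneous} medium that penetrate the layer $\omega^*\setminus\omega$, which only requires locating the roots of one polynomial. The main result, Theorem \ref{upper}, is that this count bounds the dimension of the optimal local space for \emph{every} coercive $L^\infty$ tensor. Matching lower bounds are given in Theorems \ref{lower} and \ref{every}. Apart from an explicit dependence on the contrast, the constants depend only on the space dimension and on the size and order of the system. The systems for which $d_n\to0$ are characterized in Theorem \ref{hypo}.

The local spaces are coupled by a Galerkin method for the strain, described in section \ref{global}. Its stability is also independent of the operator, so it does not lock; see section \ref{globalrate}. In section \ref{examples} we evaluate the count. Plates, elliptic shells and nearly incompressible solids have exponential convergence uniformly in their parameters. Parabolic shells, hyperbolic shells and convection have a long pre-asymptotic regime, whose length we find up to a constant factor.

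We close with the earlier work. The bound in \cite{BL} is $\exp(-n^{1/(d+1)-\epsilon})$. Ma \cite{Ma} obtained $\exp(-cn^{1/d})$ for many equations from two hypotheses, a Caccioppoli inequality and a weak approximation property, which are verified equation by equation. Reaction--diffusion, parabolic and Friedrichs problems are studied in \cite{MM}, \cite{SS}, \cite{EOR}. For scalar diffusion the sharp rate $\exp(-cn^{1/(d-1)})$ was proved recently; see Hauck, Ma and Peterseim \cite{HMP} and the earlier proof by Jin cited there. These proofs use the Gram determinants of Li and Wang \cite{LW}, and we take our final iteration from them. For constant coefficients, the size of the solution space of certain hypoelliptic equations was computed in \cite{MK}. The scales $t^{1/4}$ and $t^{1/3}$ are known from the boundary layers of homogeneous shells \cite{KSS}, \cite{PMS}. The new ingredient here is a substitute for the Caccioppoli inequality that holds for all the systems at once, on a subspace of optimal codimension (Lemmas \ref{division} and \ref{caccioppoli}).

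\subsection{Problem formulation}

Let $d\ge2$ and $D=-i\nabla$. Let $B(\xi)$ be a $q\times p$ matrix and $L(\xi)$ a $p\times p$ matrix of complex polynomials on $\R^d$ of degree at most $\ell$. The formal adjoint of $B(D)$ is $B^*(D)$. We consider
\begin{equation}\label{pde}
B^*(D)\big(A(x)B(D)u\big)+L(D)u=0,
\end{equation}
and call $e=B(D)u$ the \emph{strain}. The symbol of the homogeneous medium $A=I$ is $M=B^*B+L$. Our only assumptions on the operators are
\begin{equation}\label{hyp}
\re\langle L(\xi)v,v\rangle\ge0\quad(\xi\in\R^d,\ v\in\mathbb C^p),\qquad \det M\not\equiv0 .
\end{equation}
The term $L$ accommodates convection, time derivatives and Lagrange multipliers.

For $K\ge1$ let $\mathfrak C_K$ be the class of measurable $q\times q$ matrix fields with
\begin{equation}\label{class}
|v|^2+|A(x)v|^2\le(K+K^{-1})\re\langle A(x)v,v\rangle,\qquad v\in\mathbb C^q .
\end{equation}
For Hermitian $A$ this says that the eigenvalues lie in $[K^{-1},K]$. Every bounded coercive field belongs to some $\mathfrak C_K$. The energy norm on an open set $O$ is
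\[
\|e\|_{\E(O)}=\Big(\re\int_O\langle Ae,e\rangle\,dx\Big)^{1/2},
\]
and $\|\cdot\|_O$ is the $L^2(O)$ norm. We let $H_A(O)$ be the $L^2$ closure of the set of square integrable strains of distribution solutions of \eqref{pde} in $O$.

Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $d,p,q,\ell$. \emph{They do not depend on the coefficients of $B$ and $L$.} We treat interior subdomains and periodic problems. Subdomains that meet a physical boundary, and indefinite problems that violate \eqref{hyp}, are not covered.

\subsection{A typical example: thin composite shells}\label{shellmodel}

A shallow Koiter shell with constant curvature matrix $b$ has a tangential displacement $v$ and a deflection $w$. In scaled variables
\begin{equation}\label{shell}
B(D)(v,w)=\big(\varepsilon(v)-bw,\ t\nabla^2w\big),\qquad L=0,\qquad d=2,
\end{equation}
where $\varepsilon$ is the symmetric gradient and $0<t\le1$ is the thickness. The $6\times6$ matrix $A(x)$ contains the membrane, bending and coupling stiffnesses. It may change arbitrarily from point to point, as it does at ply drops and defects.

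For each fixed $t$ the system is elliptic. An asymptotic rate in $n$ therefore does not distinguish a dome from a cylinder or a saddle. Theorem \ref{shells} shows that they are in fact very different. To reach a fixed small tolerance, a dome needs a number of functions independent of $t$. A cylinder needs on the order of $t^{-1/4}$ and a saddle on the order of $t^{-1/3}$.

\section{A generalized finite element method for the strain}\label{global}

Multiplying the displacement of a thin shell by a partition of unity creates large membrane strains. We therefore couple the local spaces through the strain. We use the change of variables of Eyre and Milton \cite{EM}, and a Galerkin discretization of the resulting integral equation in the spirit of \cite{BD}. Put
\[
g=(I+A)e,\qquad f=(I-A)e=\mu g,\qquad \mu=(I-A)(I+A)^{-1}.
\]
Expanding $|e\pm Ae|^2$ and using \eqref{class} gives
\begin{equation}\label{cayley}
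|f|\le k|g|,\quad k=\frac{K-1}{K+1},\qquad 2\|e\|_{\E(O)}\le\|g\|_O\le2\sqrt K\|e\|_{\E(O)}.
\end{equation}
Note that $1-k^2\ge1-k\ge1/K$, and that \eqref{pde} reads $M(D)u=B^*(D)f$.

For real $\xi$ we have $|B(\xi)v|^2\le\re\langle M(\xi)v,v\rangle$, so the kernels of $M(\xi)$ and its adjoint lie in the kernel of $B(\xi)$. Hence $M(\xi)v=B^*(\xi)y$ is solvable for each $y\in\mathbb C^q$, and $S(\xi)y=2B(\xi)v-y$ is well defined. Moreover
\[
|S(\xi)y|^2=|y|^2-4\re\langle L(\xi)v,v\rangle\le|y|^2 .
\]
On a cube $\Omega$ with periodic boundary conditions the Fourier multiplier $S$ thus has norm at most one in $L^2(\Omega)^q$. The following lemma, proved in the Appendix, converts integral equations back into \eqref{pde}.

\begin{lemma}\label{potential}
Let $\psi\in L^2(\Omega)^q$ be extended periodically, and let $u_0$ be a smooth solution of $M(D)u_0=0$ on $\R^d$. If $g=2B(D)u_0+S\psi$ satisfies $\mu g=\psi$ on a bounded open set $O$, then $(I+A)^{-1}g\in H_A(O)$.
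\end{lemma}

Consider the periodic problem $B^*(D)(Ae+F)+L(D)u=0$, $e=B(D)u$, with load $F\in L^2(\Omega)^q$, where the equations are imposed on each Fourier coefficient. It is equivalent to $2e=(I+S)(f-F)$, that is, to
\begin{equation}\label{LS}
g-S\mu g=-(I+S)F .
\end{equation}
This has a unique solution, and $\|g\|_\Omega\le2K\|F\|_\Omega$.

Divide $\Omega$ into cubes $\omega_i$ of side $\sigma$, at least three in each direction. Let $\omega_i^*$ be the concentric cubes of side $\sigma+2\delta$, $0<\delta\le\sigma$, and let $1_i$ be their indicator functions on the torus. The local particular solutions $g_i$ are defined by
\[
g_i-1_iS\mu g_i=-1_i(I+S)(1_iF).
\]
They depend on $A$ and $F$ only in $\omega_i^*$, and $\|g_i\|_{\omega_i^*}\le2K\|F\|_{\omega_i^*}$. Given finite dimensional spaces $\Psi_i\subset H_A(\omega_i)$, let $X$ consist of the functions that lie in $(I+A)\Psi_i$ on each $\omega_i$. Let $g^p$ equal $g_i$ on $\omega_i$. The Galerkin solution is the $g^G\in g^p+X$ whose residual in \eqref{LS} is orthogonal to $X$, and $e^G=(I+A)^{-1}g^G$. The Galerkin matrix is not sparse, but different subdomains interact only through the explicit multiplier $S$.

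\begin{theorem}\label{localglobal}
Suppose that every $v\in H_A(\omega_i^*)$ is within $\epsilon\|v\|_{\E(\omega_i^*)}$ of $\Psi_i$ in the norm of $\E(\omega_i)$. Then
\[
\|e-e^G\|_{\E(\Omega)}\le2\cdot3^{d/2}K^{5/2}\,\epsilon\,\|F\|_\Omega .
\]
\end{theorem}

\begin{proof}
Put $\psi=\mu(g-g_i)-(1-1_i)F$. On $\omega_i^*$ we have $S\psi=g-g_i$ and $\psi=\mu(g-g_i)$. By Lemma \ref{potential}, $(I+A)^{-1}(g-g_i)\in H_A(\omega_i^*)$. The operator $I-S\mu$ has norm at most $1+k$ and coercivity constant $1-k$, and the ratio of these is $K$. C\'ea's lemma and \eqref{cayley} give
\[
\|g-g^G\|_\Omega^2\le K^3\epsilon^2\sum_i\|g-g_i\|^2_{\omega_i^*}\le K^3\epsilon^2\cdot3^d(4K\|F\|_\Omega)^2,
\]
since no point lies in more than $3^d$ of the $\omega_i^*$. Now use \eqref{cayley} once more.
\end{proof}

\section{Optimal local approximation spaces and two-sided bounds on their accuracy}

We drop the index $i$. Thus $\omega\subset\omega^*$ are concentric cubes of sides $\sigma$ and $\sigma+2\delta$, with $0<\delta\le\sigma$. As in \cite{BL}, the best accuracy attainable with $n$ functions is the $n$-width
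\[
d_n=\inf_{\dim\Psi\le n}\ \sup_{e\in H_A(\omega^*)}\ \inf_{\psi\in\Psi}\frac{\|e-\psi\|_{\E(\omega)}}{\|e\|_{\E(\omega^*)}},\qquad \Psi\subset H_A(\omega).
\]
Let $\mathcal R$ be the restriction operator between the two energy spaces. An optimal $\Psi$ is spanned by the restrictions of the eigenfunctions of $\mathcal R^*\mathcal R$ with eigenvalue greater than $d_n^2$. By the min--max principle (see \cite[Chapter IV]{Pinkus}),
\begin{equation}\label{minmax}
d_n=\sup_{\substack{V\subset H_A(\omega^*)\\ \dim V=n+1}}\ \min_{0\ne e\in V}\frac{\|e\|_{\E(\omega)}}{\|e\|_{\E(\omega^*)}},
\end{equation}
with $d_n=0$ if there is no such $V$. Compactness of $\mathcal R$ is not needed for this.

We now define the count of plane waves. Write the rational matrix $BM^{-1}$ in lowest terms,
\[
BM^{-1}=T/P,
\]
where the scalar polynomial $P$ and the entries of the polynomial matrix $T$ have no common factor. For each $j$ split the frequency into its $j$th component $z$ and the remaining components $\xi'$. For $\lambda>0$ set
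\[
\Sigma_j(\lambda)=\{\xi'\in\R^{d-1}:\ P(z,\xi')=0\text{ for some }z\in\mathbb C\text{ with }|\im z|\le\lambda\},
\]
\begin{equation}\label{count}
\Phi(\lambda)=(2\pi)^{1-d}\sum_{j=1}^d|\Sigma_j(\lambda)|,\qquad N(\tau)=\sigma^{d-1}\Phi(\tau/\delta).
\end{equation}
These functions are nondecreasing and may be infinite. Their meaning is given by the next lemma, which is proved in the Appendix.

\begin{lemma}\label{waves}
For almost every $\xi'$, a number $z$ is a root of $P(\cdot,\xi')$ if and only if $M(D)u=0$ has a smooth solution on $\R^d$ with strain $\mathbf a\,e^{i(zx_j+\xi'\cdot x')}$, $\mathbf a\ne0$. The polynomial $P$ divides $\det M$. If $L=0$, every zero of $\det M$ is a zero of $P$ or the conjugate of one, so $\det M$ may replace $P$ in the definition of $\Sigma_j$.
\end{lemma}

Thus $\Phi(\lambda)$ is the number, per unit area of a face, of tangential frequencies carrying a boundary layer that decays no faster than $e^{-\lambda x_j}$. The function $N(\tau)$ counts those that lose at most a factor $e^{-\tau}$ between $\partial\omega^*$ and $\omega$. We can now state the main results.

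\begin{theorem}[Upper bound for every medium]\label{upper}
There is $C=C(d,p,q,\ell)$ such that for all $A\in\mathfrak C_K$ and $\tau>0$,
\[
d_n\le2\sqrt K\,e^{-\tau/(CK)}\qquad\text{whenever } n\ge CN(\tau).
\]
\end{theorem}

\begin{theorem}[Matching lower bound]\label{lower}
For $A=I$ and $\tau>0$,
\[
d_n\ge3^{-d/2}e^{-\tau}\qquad\text{whenever } n<N(\tau)/d .
\]
\end{theorem}

In other words, for $\epsilon<e^{-d}$ the least dimension $n(\epsilon)$ that gives $d_n\le\epsilon$ for all $A\in\mathfrak C_K$ satisfies
\[
\frac1d\,N\Big(\log\frac1\epsilon-d\Big)\le n(\epsilon)\le1+C\,N\Big(CK\log\frac{2\sqrt K}{\epsilon}\Big).
\]
Up to constants, no microstructure needs more functions than the homogeneous medium. For a thin oversampling layer, no microstructure makes the convergence start sooner either.

\begin{theorem}[Lower bound for every medium]\label{every}
Let $J=\lceil8(d+1)K\rceil$ and $\delta\le\sigma/J$. Then for all $A\in\mathfrak C_K$,
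\[
d_n\ge\frac1{2K}\qquad\text{whenever } n<\frac{N(1/J)}{dJ^{d-1}} .
\]
\end{theorem}

Let $r(\xi)$ be the distance from $\xi\in\R^d$ to the zeros of $P$ in $\mathbb C^d$, with $r=\infty$ if $P$ is constant. Recall that $P$ is hypoelliptic when $r(\xi)\to\infty$ as $|\xi|\to\infty$.

\begin{theorem}[Criterion for convergence]\label{hypo}
Fix any $A\in\mathfrak C_K$ on $\R^d$. If $P$ is hypoelliptic, there is $\gamma>0$ such that for every pair $\omega\subset\omega^*$ one has $d_n\le e^{-n^\gamma}$ for large $n$. If $P$ is not hypoelliptic and $\delta$ is small enough, then $d_n\ge1/(2K)$ for all $n$.
\end{theorem}

The proofs use the following facts about polynomials, which are established in the Appendix. Here and below $m=2\ell p$, which bounds the degree of $\det M$.

\begin{lemma}\label{poly}
Let $P\not\equiv0$ be any polynomial of degree at most $m$, with $r$ and $\Phi$ defined as above.
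\begin{enumerate}
\item[(a)] If $r(\xi)>0$, then $|P(\xi+\eta)|\le(1+|\eta|/r(\xi))^m|P(\xi)|$ for all $\eta\in\mathbb C^d$.
\item[(b)] For every unit cube $U$, $\int_U\log(\max_U|P|/|P|)\,d\xi\le C$.
\item[(c)] In a grid of closed cubes of side $\lambda$, at most $C\lambda^{1-d}\Phi(C\lambda)$ cubes meet the set $\{r\le2\lambda\}$.
\item[(d)] The measure $\mathcal V(\lambda)$ of $\{r\le\lambda\}$ satisfies $\mathcal V(\lambda)\le C\lambda\Phi(C\lambda)$ and $\lambda\Phi(\lambda)\le C\mathcal V(2\lambda)$.
\end{enumerate}
\end{lemma}

\subsection{Local approximation in an arbitrary medium}

In this section we prove Theorem \ref{upper}. We first eliminate $u$. Put $Q=2TB^*-PI$. Its degree is at most $m$, and $Q=PS$ wherever $\det M\ne0$. Apply $T(D)$ to $M(D)u=B^*(D)f$, and use $TM=PB$ and $g=2e-f$. This gives
\begin{equation}\label{reduced}
P(D)g=Q(D)f\ \text{ in }\omega^*,\qquad \|Q(\xi)\|\le|P(\xi)|\ \text{ on }\R^d .
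\end{equation}
The equation passes to $L^2$ limits, so it holds for all $e\in H_A(\omega^*)$.

When \eqref{reduced} is multiplied by a cutoff function, error terms appear in a thin layer. We want to divide them by $P$, which may be very small on a large set of frequencies. The next lemma shows that this is possible after imposing a number of linear conditions proportional to the area of the layer.

We work with layers of unit width, and assume $\sigma\ge1$. Put $a=8\sigma$. For $\vartheta\in[0,2\pi/a]^d$ let $\Lambda=\vartheta+(2\pi/a)\mathbb Z^d$. The functions $e^{i\xi\cdot x}$, $\xi\in\Lambda$, form an orthogonal basis on any cube of side $a$. For $w$ supported in $\omega^*$ we write $\hat w(\xi)=\int we^{-i\xi\cdot x}dx$, so that $\|w\|^2=a^{-d}\sum_\Lambda|\hat w|^2$.

\begin{lemma}\label{division}
There is a constant $C_0$ with the following property. If $\Phi(C_0)<\infty$, one can choose $\vartheta$ so that $P\ne0$ on $\Lambda$, and so that every slab $Y=\{x\in\omega^*:|x_j-s|\le1\}$ has a subspace $\mathcal W\subset L^2(Y)$ of codimension at most $C\sigma^{d-1}\Phi(C_0)$ on which the following holds. If $w\in\mathcal W$, and $R$ is a derivative of $P$ or of an entry of $Q$, then
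\[
v(x)=a^{-d}\sum_{\xi\in\Lambda}\frac{R(\xi)}{P(\xi)}\hat w(\xi)e^{i\xi\cdot x}
\]
satisfies
\begin{equation}\label{divest}
\int_\Omega(1+|x_j-s|)^2|v|^2dx\le C\|w\|_Y^2
\end{equation}
on every cube $\Omega$ of side $a$ centered on the plane $x_j=s$.
\end{lemma}

\begin{proof}
We write the proof for $j=1$. After a translation, $s=0$.

\medskip\noindent\textbf{Step 1: the conditions.} Divide the frequency space into unit cubes $U=U_1\times U'$. Call $U$ \emph{marked} if it meets $\{r\le2\}$. By Lemma \ref{poly}(c) there are at most $C\Phi(C_0)$ marked cubes, for a suitable $C_0$.

Fix $U$ and $\xi'\in U'$ with $P(\cdot,\xi')\not\equiv0$, and let $z_0$ be the midpoint of $U_1$. Factor $P(\cdot,\xi')=P_1P_2$, where $P_1$ is monic and contains exactly the roots with $|z-z_0|\le2$. Put
\[
\gamma=\frac{\max_U|P|}{\max_{U_1}|P(\cdot,\xi')|},\qquad
\nu=\begin{cases}\lceil\log\gamma\rceil&\text{if $U$ is marked,}\\ 0&\text{otherwise.}\end{cases}
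\]
If $U$ is not marked, then $P_1=1$, and $\gamma\le C$ by Lemma \ref{poly}(a). In both cases
\begin{equation}\label{gamma}
3^{-\nu}\gamma\le C .
\end{equation}
Let $\Lambda'$ be the projection of $\Lambda$ onto the $\xi'$ variables. We define $\mathcal W$ by requiring, for every $U$ and every $\xi'\in U'\cap\Lambda'$, that the entire function $W(z)=\hat w(z,\xi')$ be divisible by $(z-z_0)^\nu P_1(z)$. This is at most $m+\nu$ linear conditions if $U$ is marked, and none otherwise.

\medskip\noindent\textbf{Step 2: the choice of $\vartheta$.} For every $\xi_1\in U_1$ we have $\gamma\le\max_U|P|/|P(\xi_1,\xi')|$. Hence $\int_{U'}\nu\,d\xi'\le C$ by Lemma \ref{poly}(b). The mean over $\vartheta$ of the number of conditions is therefore at most
\[
\Big(\frac a{2\pi}\Big)^{d-1}\sum_{U\text{ marked}}\int_{U'}(m+\nu)\,d\xi'\le C\sigma^{d-1}\Phi(C_0).
\]
Add these counts for the $d$ coordinate directions. The total does not exceed its mean on a set of $\vartheta$ of positive measure. We choose $\vartheta$ in this set so that $\Lambda$ avoids the real zeros of $P$ and the boundaries of the cubes, which form a null set.

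\medskip\noindent\textbf{Step 3: a bound on one interval.} Let $w\in\mathcal W$ and $\xi'\in U'\cap\Lambda'$. Put $W_{U_1}=\max_{|z-z_0|\le3}|W|$. On the circle $|z-z_0|=3$ we have $|P_1|\ge1$. The maximum principle, applied to $W/((z-z_0)^\nu P_1)$, gives
\[
|W(z)/P_1(z)|\le3^{-\nu}W_{U_1},\qquad|z-z_0|\le1 .
\]
Let $|z-z_0|\le1$ and $y\in U_1$. Each root $\zeta$ of $P_1$ has $|y-\zeta|\le3$, and each root of $P_2$ has $|y-\zeta|\le3|z-\zeta|$. Hence $\max_{U_1}|P(\cdot,\xi')|\le3^m|P_2(z)|$. By \eqref{reduced} and the equivalence of norms on polynomials of degree at most $m$, we also have $|R(z,\xi')|\le C\max_U|P|$. Together with \eqref{gamma}, these bounds show that
\[
H(z)=\frac{R(z,\xi')W(z)}{P(z,\xi')}
\]
is holomorphic and bounded by $CW_{U_1}$ for $|z-z_0|\le1$. By Cauchy's estimate,
\begin{equation}\label{H}
|H|+|H'|\le CW_{U_1}\quad\text{on }U_1 .
\end{equation}

\medskip\noindent\textbf{Step 4: summation.} Let $\tilde w(x_1,\xi')$ be the Fourier transform of $w$ in $x'$. It vanishes for $|x_1|>1$. The mean value inequality and Plancherel's theorem give
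\[
\sum_{U_1}W_{U_1}^2\le C\int_{-4}^4\int_\R|W(\xi_1+iy)|^2d\xi_1\,dy\le C\int|\tilde w(x_1,\xi')|^2dx_1 .
\]
The lattice spacing $2\pi/a$ is less than one, and each $U_1$ contains at most $a$ lattice values of $\xi_1$. Summing \eqref{H} over the lattice line, we obtain
\[
\sum_{\xi_1}\Big(|H(\xi_1)|^2+a^2\big|H(\xi_1+\tfrac{2\pi}a)-H(\xi_1)\big|^2\Big)\le Ca\int|\tilde w(x_1,\xi')|^2dx_1 .
\]
Multiply by $a^{-d}$ and sum over $\xi'\in\Lambda'$. By Parseval's identity,
\[
\int_\Omega\big(1+a^2|e^{-2\pi ix_1/a}-1|^2\big)|v|^2dx\le C\|w\|_Y^2 .
\]
Since $a|e^{-2\pi ix_1/a}-1|\ge4|x_1|$ for $|x_1|\le a/2$, this proves \eqref{divest}.
\end{proof}

The next lemma plays the part that the Caccioppoli and Poincar\'e inequalities play for scalar diffusion.

\begin{lemma}\label{caccioppoli}
There is a constant $C_1\ge1$ with the following property. Let $\sigma\ge1$ and $\Phi(C_1)<\infty$. Let $O\subset\omega^*$ be a concentric cube of side at least $3$, and let $\rho(x)$ be the distance to $\partial O$. Then
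\begin{equation}\label{cacc}
\int_O|g|^2dx\le C_1K\int_O\frac{|g|^2}{(1+\rho)^2}\,dx
\end{equation}
for all $e$ in a subspace of $H_A(\omega^*)$ of codimension at most $C_1\sigma^{d-1}\Phi(C_1)$.
\end{lemma}

\begin{proof}
We take $C_1\ge C_0$. Let $\beta^2$ denote the integral on the right of \eqref{cacc}. Choose $\chi\in C_0^\infty(O)$ with $0\le\chi\le1$, with $\chi=1$ where $\rho\ge1$, and with derivatives of order at most $m$ bounded by $C$. We use the identity
\[
\chi P(D)g=\sum_\alpha\frac{(-1)^{|\alpha|}}{\alpha!}P^{(\alpha)}(D)\big((D^\alpha\chi)g\big),\qquad P^{(\alpha)}=\partial^\alpha P,
\]
and its analogue for $Q$. Multiply \eqref{reduced} by $\chi$, take Fourier transforms and divide by $P$. On the lattice of Lemma \ref{division} we get
\begin{equation}\label{comm}
\widehat{\chi g}-\frac QP\widehat{\chi f}=-\sum_{\alpha\ne0}\frac{(-1)^{|\alpha|}}{\alpha!}\Big(\frac{P^{(\alpha)}}P\widehat{(D^\alpha\chi)g}-\frac{Q^{(\alpha)}}P\widehat{(D^\alpha\chi)f}\Big).
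\end{equation}

Split the layer $\{x\in O:\rho<1\}$ into $2d$ disjoint pieces, each within distance one of a face $x_j=s$ of $O$. Restrict the components of $(D^\alpha\chi)g$ and $(D^\alpha\chi)f$, $1\le|\alpha|\le m$, to these pieces. This gives at most $C$ scalar functions $w$. They depend linearly on $e$, and each has norm at most $C\beta$. We require each of them to lie in the space $\mathcal W$ of its slab. This defines a subspace of the stated codimension.

On this subspace the right side of \eqref{comm} is the coefficient sequence of a function $v$ whose components are sums of boundedly many functions as in Lemma \ref{division}. The cube of side $a$ centered at the center of a face contains $O$, and $\rho\le|x_j-s|$ in $O$. Hence $\|(1+\rho)v\|_O\le C\beta$.

By \eqref{comm}, \eqref{reduced} and Parseval's identity on a cube of side $a$ containing $O$,
\[
\|\chi g-v\|\le\|\chi f\|\le k\|\chi g\| .
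\]
Squaring gives
\[
(1-k^2)\|\chi g\|^2\le2\Big|\int_O\langle\chi g,v\rangle\,dx\Big|\le2\beta\,\|(1+\rho)v\|_O\le C\beta^2 .
\]
Finally $1-k^2\ge1/K$, and the layer contributes at most $4\beta^2$ to $\int_O|g|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $J=\lfloor\tau/C_1\rfloor$ and $\theta=1-1/(2C_1K)$, and suppose $n\ge2C_1N(\tau)$. We show that
\begin{equation}\label{theta}
d_n\le\sqrt{2K}\,\theta^{J/4}.
\end{equation}
Since $\theta\ge1/2$, this implies $d_n\le2\sqrt K\exp(-\tau/(8C_1^2K))$, which is the theorem.

For $J=0$, \eqref{theta} follows from $d_n\le1$. Let $J\ge1$. A change of the unit of length alters the coefficients of $B$ and $L$, but preserves \eqref{hyp}, $d_n$ and $N(\tau)$. We may therefore assume that $\delta=J$, and then $\sigma\ge1$. The codimension in Lemma \ref{caccioppoli} is now at most $C_1N(C_1J)\le n/2$.

Let $O_i$ be the concentric cube of side $\sigma+2i$, so that $O_0=\omega$ and $O_J=\omega^*$. Let $\rho_i$ be the distance to $\partial O_i$, and define the Hermitian forms
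\[
G_i(e)=\int_{O_i}\Big(1-\frac1{2+\rho_i}\Big)|g|^2dx,\qquad i=0,\dots,J .
\]
The weights lie between $1/2$ and $1$, and $\rho_i=\rho_{i-1}+1$ in $O_{i-1}$. It follows that
\[
G_i(e)-G_{i-1}(e)\ge\frac12\int_{O_i}\frac{|g|^2}{(1+\rho_i)^2}\,dx .
\]
So $G_{i-1}\le G_i$ everywhere. By Lemma \ref{caccioppoli}, $G_{i-1}\le\theta G_i$ on a subspace of codimension at most $n/2$.

We finish with the determinant argument of \cite{LW}, \cite{HMP}. Let $V\subset H_A(\omega^*)$ have dimension $n+1$. If $G_0$ is degenerate on $V$, the minimum in \eqref{minmax} is zero. Otherwise all the $G_i$ are positive definite on $V$. The eigenvalues of $G_{i-1}$ relative to $G_i$ on $V$ are at most one, and at least $(n+1)/2$ of them are at most $\theta$. Therefore
\[
\frac{\det G_0}{\det G_J}=\prod_{i=1}^J\frac{\det G_{i-1}}{\det G_i}\le\theta^{J(n+1)/2}.
\]
Hence some nonzero $e\in V$ has $G_0(e)\le\theta^{J/2}G_J(e)$. By \eqref{cayley}, $\|e\|^2_{\E(\omega)}\le2K\theta^{J/2}\|e\|^2_{\E(\omega^*)}$, and \eqref{theta} follows from \eqref{minmax}.
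\end{proof}

\subsection{Boundary layers and lower bounds}

Both lower bounds come from a family of orthogonal plane waves.

\begin{lemma}\label{family}
Let $J\ge1$ be an integer, $\delta\le\sigma/J$ and $n<N(\tau)/(dJ^{d-1})$. There is a space $V_0$ of dimension $n+1$, consisting of strains of smooth solutions of $M(D)u=0$ on $\R^d$, on which
\[
\|e\|_{\omega^*}^2\le(1+2/J)^de^{2\tau}\|e\|_\omega^2 .
\]
\end{lemma}

\begin{proof}
Center the cubes at the origin, and put $h=\sigma/J$ and $\lambda=\tau/\delta$. We may assume that $\Sigma_1(\lambda)$ has the largest measure among the $\Sigma_j(\lambda)$. Remove from it the exceptional null set of Lemma \ref{waves}. Averaged over all translates of $(2\pi/h)\mathbb Z^{d-1}$, the number of lattice points in this set is $(h/2\pi)^{d-1}|\Sigma_1(\lambda)|>n$. So some translate contains $n+1$ such points $\xi'_\nu$. They carry waves $\mathbf a_\nu e^{i(z_\nu x_1+\xi_\nu'\cdot x')}$ with $|\mathbf a_\nu|=1$ and $y_\nu=\im z_\nu\in[-\lambda,\lambda]$. Let $V_0$ be their span.

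For a combination $e$ with coefficients $c_\nu$, the integral of $|e|^2$ in $x'$ over any cube of side $h$ is $h^{d-1}\sum|c_\nu|^2e^{-2y_\nu x_1}$. The cross section of $\omega$ consists of $J^{d-1}$ such cubes, and that of $\omega^*$ is covered by $(J+2)^{d-1}$. The substitution $x_1=(1+2\delta/\sigma)s$ shows that
\[
\int_{|x_1|<\sigma/2+\delta}e^{-2y_\nu x_1}dx_1\le(1+2/J)\,e^{2\lambda\delta}\int_{|s|<\sigma/2}e^{-2y_\nu s}ds .
\]
The lemma follows.
\end{proof}

Theorem \ref{lower} is the case $J=1$, combined with \eqref{minmax}.

\begin{proof}[Proof of Theorem \ref{every}]
Take $V_0$ with $\tau=1/J$. For $e_0\in V_0$ put $g_0=2e_0$. Then
\[
\|g_0\|^2_{\omega^*\setminus\omega}\le\big(1-e^{-2(d+1)/J}\big)\|g_0\|_{\omega^*}^2\le\frac1{4K}\|g_0\|^2_{\omega^*}.
\]
Choose a period cell containing $\omega^*$. Solve $g=g_0+S(\mu g)$ in $L^2(\omega^*)^q$, where $\mu g$ is extended by zero to the cell. This is possible since $k<1$. The map $g_0\mapsto g$ is linear and injective, and $e=(I+A)^{-1}g$ lies in $H_A(\omega^*)$ by Lemma \ref{potential}. These $e$ form a space of dimension $n+1$.

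With all norms over $\omega^*$ unless indicated, we have $\|g-g_0\|\le k\|g\|$. Hence
\[
\re\int_{\omega^*}\langle g,g_0\rangle\,dx\ge\tfrac12\big((1-k^2)\|g\|^2+\|g_0\|^2\big)\ge K^{-1/2}\|g\|\|g_0\| .
\]
Splitting the integral into $\omega$ and $\omega^*\setminus\omega$ bounds the left side by $\big(\|g\|_\omega+\frac12K^{-1/2}\|g\|\big)\|g_0\|$. So $\|g\|_\omega\ge\|g\|/(2\sqrt K)$. By \eqref{cayley}, $\|e\|_{\E(\omega)}\ge\|e\|_{\E(\omega^*)}/(2K)$, and \eqref{minmax} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hypo}]
If $r(\xi)\to\infty$, then $r(\xi)\ge|\xi|^\eta$ for some $\eta>0$ and all large $\xi$ \cite[Theorem 11.1.3]{Hormander}. By Lemma \ref{poly}(d), $\Phi(\lambda)=O(\lambda^{d/\eta})$ as $\lambda\to\infty$. Theorem \ref{upper} gives the claim for any $\gamma<\eta/d$.

Otherwise $r$ is bounded along an unbounded sequence. Since $r$ is $1$-Lipschitz, $\mathcal V(\lambda)=\infty$ for some $\lambda$, and then $\Phi(C\lambda)=\infty$. For small $\delta$ we have $N(1/J)=\infty$ in Theorem \ref{every}.
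\end{proof}

\subsection{Uniform convergence of the global method}\label{globalrate}

Theorems \ref{localglobal} and \ref{upper} combine to give the following estimate.

\begin{theorem}
Let $A\in\mathfrak C_K$, let $n\ge CN(\tau)$, and let each $\Psi_i$ be an optimal local space for $d_n$. Then the Galerkin solution of section \ref{global} satisfies
\[
\|e-e^G\|_{\E(\Omega)}\le4\cdot3^{d/2}K^3e^{-\tau/(CK)}\|F\|_\Omega .
\]
\end{theorem}

The coefficients of $B$ and $L$ enter only through $N(\tau)$.

\section{Examples of exponential convergence and of the pre-asymptotic regime}\label{examples}

\subsection{Convergence that is uniform in the parameters}

Suppose that $\det M$ is a constant times a product of factors $|\xi|^2+s'$ with $s'\ge0$. Every root then has $|\im z|\ge|\xi'|$, so $\Phi(\lambda)\le C\lambda^{d-1}$. Theorem \ref{upper} gives
\begin{equation}\label{uniform}
d_n\le2\sqrt K\exp\Big(-\frac{c\,\delta}{K\sigma}\,n^{1/(d-1)}\Big).
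\end{equation}
This applies to the following systems, with $c$ independent of $s>0$. The determinants are found by splitting vector fields into components along and across $\xi$.

\begin{center}
\begin{tabular}{lll}
\hline
Problem & Strain & $\det M$, up to a constant\\ \hline
Diffusion & $\nabla u$ & $|\xi|^2$\\
Nearly incompressible solid & $(\varepsilon(u),\,s\operatorname{div}u)$ & $|\xi|^{2d}$\\
Reissner--Mindlin plate & $(\varepsilon(\phi),\,s(\nabla w-\phi))$ & $|\xi|^4(|\xi|^2+2s^2)$\\
Definite Maxwell problem & $(\operatorname{curl}u,\,su)$ & $(|\xi|^2+s^2)^2$\\
Brinkman flow & $(\varepsilon(v),\,sv)$ & $|\xi|^2(|\xi|^2+2s^2)^{d-1}$\\ \hline
\end{tabular}
\end{center}

In the last row $L(D)(v,\mathsf p)=(\nabla\mathsf p,\operatorname{div}v)$, and in the others $L=0$. The first row recovers the known rate of \cite{HMP}.

The dependence of the exponent in \eqref{uniform} on $K$ and $\delta/\sigma$ cannot be improved. Take diffusion with $A=\operatorname{diag}(K,K^{-1},\dots,K^{-1})$ and apply Theorem \ref{lower} to the operator $A^{1/2}\nabla$. Then $\Sigma_1(\lambda)=\{|\xi'|\le K\lambda\}$, and $d_n\ge3^{-d/2}\exp(-C\delta n^{1/(d-1)}/(K\sigma))$.

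\subsection{Thin shells}

We return to \eqref{shell}. Put
\[
\tau_n=\begin{cases}
n&\text{if $b=0$ or $\det b>0$ (plate or elliptic shell),}\\
\min(n,\,t^{1/2}n^2)&\text{if $b\ne0$ and $\det b=0$ (parabolic shell),}\\
\min(n,\,t\,n^3)&\text{if $\det b<0$ (hyperbolic shell).}
\end{cases}
\]
In this subsection the constants may depend on $b,\sigma,\delta,K$, but not on $t$, $n$ or $A$.

\begin{theorem}\label{shells}
For all $0<t\le1$ and $n\ge1$,
\[
c\,e^{-C\tau_n}\le\sup_{A\in\mathfrak C_K}d_n\le Ce^{-c\tau_n}.
\]
If $\delta\le\sigma/\lceil24K\rceil$, then every $A\in\mathfrak C_K$ has $d_n\ge1/(2K)$ for $n\le ct^{-1/4}$ in the parabolic case, and for $n\le ct^{-1/3}$ in the hyperbolic case.
\end{theorem}

\begin{proof}
Let $\kappa(\xi)=b\xi^\perp\cdot\xi^\perp$. In an orthonormal frame whose first vector is $\xi/|\xi|$, the form $|B(\xi)(v,w)|^2$ equals
\[
\big|i|\xi|v_1-b_{11}w\big|^2+2\big|\tfrac i2|\xi|v_2-b_{12}w\big|^2+\big(b_{22}^2+t^2|\xi|^4\big)|w|^2,
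\]
with $b_{22}=\kappa/|\xi|^2$. Hence $\det M=\frac12(t^2|\xi|^8+\kappa^2)$. Its zeros are those of
\[
Z(\zeta)=t(\zeta\cdot\zeta)^2+i\kappa(\zeta)
\]
and their conjugates. By Lemma \ref{waves}, $r$ is the distance to the zeros of $Z$. We claim that $\mathcal V(\lambda)\asymp\lambda(\lambda+\Theta)$, where $\Theta$ is $0$, $\lambda^{1/2}t^{-1/4}$ or $(\lambda/t)^{1/3}$ in the three cases.

For the upper bound let $|\xi|\ge20\lambda$, $Z(\zeta)=0$ and $|\zeta-\xi|\le\lambda$. Then $|(\zeta\cdot\zeta)^2-|\xi|^4|\le\frac14|\xi|^4$, while $|Z(\xi)|\ge\frac12(t|\xi|^4+|\kappa(\xi)|)$. Estimating $Z(\xi)-Z(\zeta)$ gives
\[
t|\xi|^4+|\kappa(\xi)|\le4\big(\lambda|\nabla\kappa(\xi)|+|b|\lambda^2\big).
\]
This is impossible for $b=0$, and it forces $|\xi|\le C\lambda$ when $\kappa$ is definite. In the parabolic case choose axes so that $\kappa$ is a multiple of $\xi_1^2$. The inequality gives $|\xi_1|\le C\lambda$, and then $t|\xi|^4\le C\lambda^2$. In the hyperbolic case the right side is at most $C\lambda|\xi|$, and $\kappa$ is a product of two independent linear forms. So $\xi$ is within $C\lambda$ of a null line of $\kappa$, and $t|\xi|^3\le C\lambda$. In all cases $\mathcal V(\lambda)\le C\lambda(\lambda+\Theta)$.

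For the lower bound, $Z(0)=0$ gives $\mathcal V(\lambda)\ge\pi\lambda^2$. Now let $\xi$ lie on a null line of $\kappa$. By Lemma \ref{poly}(a) and Cauchy's estimate,
\[
r(\xi)^{|\alpha|}|\partial^\alpha\kappa(\xi)|\le r(\xi)^{|\alpha|}|\partial^\alpha Z(\xi)|\le C|Z(\xi)|=Ct|\xi|^4 .
\]
Taking $|\alpha|=2$ in the parabolic case gives $r^2\le Ct|\xi|^4$. Taking $|\alpha|=1$ in the hyperbolic case gives $r\le Ct|\xi|^3$. Thus $r\le\lambda/2$ on a segment of length $c\Theta$, and $r\le\lambda$ within distance $\lambda/2$ of that segment. The claim follows.

By Lemma \ref{poly}(d), $N(\tau)$ is comparable to $\tau$, to $\tau+\tau^{1/2}t^{-1/4}$ or to $\tau+(\tau/t)^{1/3}$. At $\tau=\tau_n$ each of these expressions lies between $n$ and $2n$. Apply Theorem \ref{upper} with a small multiple of $\tau_n$, Theorem \ref{lower} with a large multiple, and Theorem \ref{every}.
\end{proof}

\subsection{Convection and unsteady flow}

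For $-\operatorname{div}(A\nabla u)+\mathrm{Pe}\,\partial_1u=0$ with P\'eclet number $\mathrm{Pe}>0$ we have $P=|\xi|^2+i\,\mathrm{Pe}\,\xi_1$. For $j=1$ the roots are $z=iy$ with $y^2+\mathrm{Pe}\,y=|\xi'|^2$, so $\Sigma_1(\lambda)=\{|\xi'|^2\le\lambda^2+\mathrm{Pe}\,\lambda\}$. For $j>1$ we have $\re z^2=-|\xi'|^2$, so $\Sigma_j(\lambda)\subset\{|\xi'|\le\lambda\}$. Hence
\[
\Phi(\lambda)\asymp(\lambda^2+\mathrm{Pe}\,\lambda)^{(d-1)/2}.
\]
The two-sided estimate of Theorem \ref{shells} therefore holds, uniformly in $\mathrm{Pe}$, with
\[
\tau_n=\min\big(n^{1/(d-1)},\ n^{2/(d-1)}/\mathrm{Pe}\big).
\]
For $\delta$ as in Theorem \ref{every} and large $\mathrm{Pe}$, convergence starts at $n\asymp\mathrm{Pe}^{(d-1)/2}$ in every medium.

Finally, consider unsteady Stokes flow on space-time cubes, with time $x_0$ and space variable $y\in\R^2$ or $\R^3$. Here the strain is $\varepsilon(v)$ and $L(D)(v,\mathsf p)=(\partial_0v+\nabla\mathsf p,\operatorname{div}v)$. The potential flows of Serrin \cite{Serrin},
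\[
v=\nabla\varphi,\qquad\mathsf p=-\partial_0\varphi,\qquad\varphi=\exp(i\xi_0x_0-|\eta'|y_1+i\eta'\cdot y'),
\]
solve the homogeneous equation for every $\xi_0$. So $\Phi(\lambda)=\infty$ for all $\lambda$. By Theorem \ref{every}, the widths for a thin oversampling layer do not tend to zero for any viscosity field in $\mathfrak C_K$.

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{potential}]
We use the theorem of Ehrenpreis, Malgrange and Palamodov \cite{Ehrenpreis}, \cite{Palamodov}. It states that a constant coefficient system $\mathcal P(D)u=h$, with $h$ a distribution on $\R^d$, has a distribution solution provided that $R(D)h=0$ for every polynomial row $R$ with $R\mathcal P=0$. Apply it to
\[
M(D)u_1=B^*(D)\psi,\qquad B(D)u_1=\tfrac12(\psi+S\psi).
\]
By the definition of $S$, each Fourier coefficient of the right side has the form $(M(\xi)v,B(\xi)v)$. So the compatibility conditions hold and $u_1$ exists. On $O$ the strain of $u=u_0+u_1$ is $e=\frac12(g+\mu g)=(I+A)^{-1}g$, and $M(D)u=B^*(D)(I-A)e$. This is \eqref{pde}.
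\end{proof}

\begin{proof}[Proof of Lemma \ref{waves}]
If $M(D)u=0$, then $P(D)B(D)u=T(D)M(D)u=0$. So a plane wave strain can occur only at a zero of $P$.

Conversely, by Gauss's lemma $P$ and the entries of $T$ are coprime in $\mathbb C(\xi')[z]$. The ideal they generate therefore contains a nonzero polynomial in $\xi'$ alone. So for almost every real $\xi'$ they have no common root in $z$, and $\det M(\cdot,\xi')\not\equiv0$. For such $\xi'$, a root $z_1$ of $P$ is a pole of $BM^{-1}$, of some order $\nu\ge1$. Choose a vector $y$ that the leading Laurent coefficient maps to some $\mathbf a\ne0$, and put
\[
u(x)=\frac1{2\pi i}\oint(z-z_1)^{\nu-1}M(z,\xi')^{-1}y\;e^{i(zx_j+\xi'\cdot x')}dz,
\]
where the contour is a small circle about $z_1$. By the residue theorem, $M(D)u=0$ and $B(D)u=\mathbf a\,e^{i(z_1x_j+\xi'\cdot x')}$.

The identity $T\det M=PB\operatorname{adj}M$ shows that $P$ divides $\det M$. If $L=0$, then $M^{-1}=(BM^{-1})^*(BM^{-1})$, so $MT^*T=P^*P\,I$, where $P^*(\zeta)=\overline{P(\bar\zeta)}$. Thus $\det M$ divides $(P^*P)^p$, which gives the last assertion.
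\end{proof}

\begin{proof}[Proof of Lemma \ref{poly}]
(a) The polynomial $s\mapsto P(\xi+s\eta)/P(\xi)$ is a product of at most $m$ factors $1-s/s_i$ with $|s_i|\ge r(\xi)/|\eta|$. Set $s=1$.

(b) For $s,s_0\in[0,1]$ and $z\in\mathbb C$ we have $|s_0-z|/|s-z|\le1+1/|s-\re z|$. The logarithm of the right side has a bounded integral in $s$, uniformly in $z$. By factoring, $\int_0^1\log|R|\,ds\ge\log|R(s_0)|-C$ for every polynomial $R$ of one variable and degree at most $m$. Apply this to each variable in turn, with $s_0$ the corresponding coordinate of a maximum point of $|P|$ on $U$.

(c) Consider the polynomials of degree at most $m$ that have maximum modulus one on $[0,1]^d$ and a zero within distance $2$ of this cube. They form a compact set that contains no constant. So the maximum of their gradient on the cube is bounded below, and their second derivatives are bounded above. Each of them therefore has a partial derivative of modulus at least $c$ on a subset of the cube of measure at least $c$. After rescaling, every grid cube that meets $\{r\le2\lambda\}$ has a part of measure at least $c\lambda^d$ in the union of the sets
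\[
X_j=\{\xi:\ \lambda|\partial_jP(\xi)|\ge c|P(\xi)|>0\}.
\]
We have $\partial_jP/P=\sum_i(\xi_j-z_i)^{-1}$, where the $z_i$ are the roots of $P(\cdot,\xi')$. So for $\xi\in X_j$ the coordinate $\xi_j$ is within $m\lambda/c$ of a root. Hence $\xi'\in\Sigma_j(m\lambda/c)$, and each line in direction $j$ meets $X_j$ in a set of length at most $2m^2\lambda/c$. It follows that $\sum_j|X_j|\le C\lambda\Phi(C\lambda)$, which proves (c).

(d) The first inequality follows from (c). For the second, let $\xi'\in\Sigma_j(\lambda)$, with root $z$. Then $r(\xi)\le2\lambda$ whenever $|\xi_j-\re z|\le\lambda$. So $2\lambda|\Sigma_j(\lambda)|\le\mathcal V(2\lambda)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BL} I. Babu\v{s}ka and R. Lipton, Optimal local approximation spaces for generalized finite element methods with application to multiscale problems, \emph{Multiscale Model. Simul.} 9 (2011), 373--406.
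\bibitem{BD} S. Brisard and L. Dormieux, Combining Galerkin approximation techniques with the principle of Hashin and Shtrikman to derive a new FFT-based numerical method for the homogenization of composites, \emph{Comput. Methods Appl. Mech. Engrg.} 217--220 (2012), 197--212.
\bibitem{Ehrenpreis} L. Ehrenpreis, \emph{Fourier Analysis in Several Complex Variables}, Wiley, 1970.
\bibitem{EOR} C. Engwer, M. Ohlberger and L. Renelt, Construction of local reduced spaces for Friedrichs' systems via randomized training, arXiv:2404.18839.
\bibitem{EM} D. J. Eyre and G. W. Milton, A fast numerical scheme for computing the response of composites using grid refinement, \emph{Eur. Phys. J. Appl. Phys.} 6 (1999), 41--47.
\bibitem{HMP} M. Hauck, C. Ma and D. Peterseim, Local approximation of $A$-harmonic functions and the super-localization conjecture, arXiv:2610.25230.
\bibitem{Hormander} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators II}, Springer, 1983.
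\bibitem{KSS} P. Karamian, J. Sanchez-Hubert and E. Sanchez Palencia, A model problem for boundary layers of thin elastic shells, \emph{M2AN} 34 (2000), 1--30.
\bibitem{LW} P. Li and J. Wang, Counting dimensions of $L$-harmonic functions, \emph{Ann. of Math.} 152 (2000), 645--658.
\bibitem{Ma} C. Ma, A unified framework for multiscale spectral generalized FEMs and low-rank approximations to multiscale PDEs, \emph{Found. Comput. Math.} 26 (2026), 1699--1758.
\bibitem{MM} C. Ma and J. M. Melenk, Exponential convergence of a generalized FEM for heterogeneous reaction-diffusion equations, arXiv:2209.01957.
\bibitem{MK} V. N. Margaryan and G. G. Kazaryan, On the functional dimension of the solution space of hypoelliptic equations, \emph{Mat. Sb.} 115(157) (1981), 614--631.
\bibitem{Palamodov} V. P. Palamodov, \emph{Linear Differential Operators with Constant Coefficients}, Springer, 1970.
\bibitem{Pinkus} A. Pinkus, \emph{$n$-Widths in Approximation Theory}, Springer, 1985.
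\bibitem{PMS} J. Pitk\"aranta, A.-M. Matache and C. Schwab, Fourier mode analysis of layers in shallow shell deformations, \emph{Comput. Methods Appl. Mech. Engrg.} 190 (2001), 2943--2975.
\bibitem{SS} J. Schleu\ss{} and K. Smetana, Optimal local approximation spaces for parabolic problems, \emph{Multiscale Model. Simul.} 20 (2022), 551--582.
\bibitem{Serrin} J. Serrin, On the interior regularity of weak solutions of the Navier--Stokes equations, \emph{Arch. Rational Mech. Anal.} 9 (1962), 187--195.
\end{thebibliography}

\end{document}
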